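\documentclass{article}
\usepackage{a4wide, amsmath, amsthm, amssymb, mathptmx}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Theorem}[Thm]{\sc Theorem}
\newtheorem{Proposition}[Thm]{\sc Proposition}
\newtheorem{Lemma}[Thm]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of Bogomolov's inequality on normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with an explicit constant, of Langer's version of Bogomolov's inequality on normal proper surfaces. The argument is the same in all characteristics, and it does not assume the smooth case. We also deduce the existence of Bridgeland stability conditions with the full support property, without wall-crossing in the derived category.
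\end{abstract}

\section*{Introduction}

Let $S$ be a normal proper surface over an algebraically closed field. Weil divisors on $S$ can be intersected by Mumford's method, so for a coherent sheaf $E$ of rank $r$ one can define the rational number
\begin{equation}\label{Delta}
\Delta(E):=c_1(E).(c_1(E)-rK_S)+2r^2\chi(\cO_S)-2r\chi(E).
\end{equation}
This is Mumford's discriminant, denoted by $\int_S\Delta^M(E)$ in \cite{La5}. For smooth $S$ it equals $2rc_2-(r-1)c_1^2$ by the Riemann--Roch theorem.

Let $f:\tilde S\to S$ be the minimal resolution and let $K_f=K_{\tilde S}-f^*K_S$. Choose a smooth projective surface $Y$ birational to $S$ and a base point free linear system $|A|$ on $Y$ whose general member is an integral curve and for which $A^2>K_Y.A$. A large multiple of any ample divisor will do. Set
\begin{equation}\label{constant}
n:=\max(0,\,K_Y.A+1),\qquad c:=n+1-\chi(\cO_Y),\qquad C_S:=c-\tfrac14K_f^2.
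\end{equation}
We fix one pair $(Y,A)$ for the whole birational class, e.g., one with the smallest $n$. Then $c$ is a birational invariant, whereas $K_f^2$ is a sum of local invariants of the singular points. Our aim is to give a simple proof of the following result \cite[Theorem 0.1]{La5}.

\begin{Theorem}\label{main}
Let $H$ be a numerically non-trivial nef Weil divisor on $S$. Then every slope $H$-semistable torsion free sheaf $E$ of rank $r$ on $S$ satisfies
$$\Delta(E)+C_S\,r^2\ge 0.$$
If all singularities of $S$ are rational Gorenstein, then $C_S=c$ depends only on the birational class of $S$.
\end{Theorem}

The proof in \cite{La5} uses estimates for local Chern classes from \cite{La1} and \cite{La4} to pass to $\tilde S$. There it invokes Bogomolov's theorem in characteristic zero and Koseki's theorem \cite[Theorem 1.1]{Ko} in positive characteristic. Koseki's proof, which builds on \cite{La2} and \cite{La3}, separates cases according to the Kodaira dimension and descends to the minimal model. For surfaces of general type it runs a double induction, in which the inequality is proven together with a restriction theorem for curves. The later inequalities of Liu and Mao \cite{LM} hold on much more general projective schemes, but their constants are attached to a fixed ample divisor.

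We use none of these results. A counterexample $E$ of minimal rank on a smooth model is stable for \emph{every} non-trivial nef divisor, and it stays so after blowing up. Hence a map $E\to E(K)$ that vanishes at $n$ points of a curve in $|A|$ is zero. This gives $\dim\Hom(E,E(K))\le nr^2$, and the Riemann--Roch theorem yields a contradiction. The singularities are handled by completing a square.

Several ingredients are borrowed. The change of polarization (Lemma \ref{wall}) is Langer's \cite[Proposition 6.2]{La3}. Induction on the rank within a birational class, and the reduction to a bound on $\dim \Hom(E,E(K))$, are as in \cite{Ko}, which is the closest earlier work. The comparison of discriminants in Section 3 starts from the same identity as \cite[Section 3]{La5}. The main new step is the bound by evaluation at points, which replaces the restriction theorem, the descent to minimal models and the case distinction.

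\medskip

For completeness we also derive the second theorem of \cite{La5}.

\begin{Theorem}\label{main2}
The category $D^b(S)$ carries a geometric Bridgeland stability condition with the full support property.
\end{Theorem}

The construction is that of Bridgeland \cite{Br2} and Arcara--Bertram \cite{AB}, in the form used in \cite{Ko} and \cite{La5}. For the support property, \cite{La5} refers to the wall-crossing argument of \cite{MS}. We give a direct estimate instead.

\medskip

Section 1 recalls standard facts. Section 2 treats smooth surfaces, and Section 3 completes the proof of Theorem \ref{main}. Theorem \ref{main2} is proven in Section 4.

\subsection*{Notation.}

The base field $k$ is algebraically closed, of any characteristic. All sheaves are coherent, and $\ell$ denotes length. A \emph{polarization} is a numerically non-trivial nef $\QQ$-Weil divisor.

\section{Preliminaries}

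\subsection{Intersection numbers}

Let $g:X\to S$ be any resolution of singularities. The surface $X$ is smooth and proper, hence projective. We use the following facts (see \cite{Mu}). The intersection form is negative definite on $g$-exceptional divisors. So each Weil divisor $D$ on $S$ has a unique lift $g^*D$ to a $\QQ$-divisor orthogonal to all exceptional curves, and this lift is effective if $D$ is. One sets $D_1.D_2=g^*D_1.g^*D_2$. The projection formula $g^*D.D'=D.g_*D'$ shows that the pullback of a polarization is a polarization.

If $L$ is a polarization on $X$, then $L^2\ge0$. So the Hodge index theorem shows that $L$ has positive degree against ample divisors, and that
\begin{equation}\label{Hodge}
\xi.L=0\quad\Longrightarrow\quad \xi^2\le 0 .
\end{equation}
Indeed, if $\xi^2>0$, then the form is negative definite on $\xi^\perp$, so $\xi^\perp$ cannot contain $L$.

\subsection{Slope stability}

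For a sheaf $E$ on $S$, the Weil divisor class $c_1(E)$ is defined by restricting to the smooth locus. Given a polarization $H$, we put $\mu_H(E)=c_1(E).H/\rk E$. A torsion free sheaf $E$ is \emph{$H$-semistable} if $\mu_H(G)\le\mu_H(E)$ for all subsheaves $G$ with $0<\rk G<\rk E$, and \emph{$H$-stable} if all these inequalities are strict. For $\rk G=\rk E$ the weak inequality holds because $H$ is nef. As usual, there are no non-zero maps from an $H$-semistable sheaf to an $H$-semistable sheaf of smaller slope.

The slopes of subsheaves of a fixed torsion free sheaf have a common denominator and are bounded above. To see the latter on $X$, embed the sheaf in some $\cO_X(B)^{\oplus m}$. A subsheaf of rank $s$ then embeds in $\cO_X(B)^{\oplus s}$, so its slope is at most that of $\cO_X(B)$. On $S$ it follows by pulling back to $X$.

\begin{Lemma}\label{pullback}
If $E$ is $H$-semistable, then the vector bundle $F=(g^*E)^{**}$ is $g^*H$-semistable.
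\end{Lemma}

\begin{proof}
Outside a finite subset of $S$, the map $g$ is an isomorphism and identifies $F$ with $E$. So a subsheaf $G\subset F$ agrees there with some subsheaf $G'\subset E$, and $g_*c_1(G)=c_1(G')$. By the projection formula $\mu_{g^*H}(G)=\mu_H(G')\le\mu_H(E)=\mu_{g^*H}(F)$.
\end{proof}

\section{Bogomolov's inequality on smooth surfaces}

\begin{Lemma}\label{wall}
Let $H$ and $M$ be polarizations on a smooth projective surface. Let $E$ be a torsion free sheaf that is $H$-semistable but not $M$-stable. Then there exist a polarization $L$ and non-zero $L$-semistable torsion free sheaves $E_1$, $E_2$ such that $\rk E_1+\rk E_2=\rk E$ and
$$\frac{\Delta(E)}{\rk E}\ge\frac{\Delta(E_1)}{\rk E_1}+\frac{\Delta(E_2)}{\rk E_2}.$$
\end{Lemma}

\begin{proof}
For $G\subset E$ with $0<\rk G<\rk E$ put
$$a(G)=\mu_H(E)-\mu_H(G)\ge0,\qquad b(G)=\mu_M(G)-\mu_M(E).$$
If $E$ is $M$-semistable, take $L=M$ and choose $E_1$ with $b(E_1)=0$. Otherwise $b$ takes positive values, and only finitely many of them. Since the numbers $a(G)$ have a common denominator, the ratio $a/b$ attains a minimum $t\ge0$ on $\{b>0\}$, say at $E_1$. Take $L=H+tM$. Then $\mu_L(G)-\mu_L(E)=tb(G)-a(G)\le0$ for all $G$, with equality for $E_1$.

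In both cases $E$ is $L$-semistable and $\mu_L(E_1)=\mu_L(E)$. Saturating $E_1$ preserves this equality, so we can assume that $E_2=E/E_1$ is torsion free. Then $E_1$ and $E_2$ are $L$-semistable of the same slope. Write $r_i=\rk E_i$ and $\xi=c_1(E_1)/r_1-c_1(E_2)/r_2$. Additivity of $c_1$ and $\chi$ gives
$$\frac{\Delta(E)}{r_1+r_2}=\frac{\Delta(E_1)}{r_1}+\frac{\Delta(E_2)}{r_2}-\frac{r_1r_2}{r_1+r_2}\,\xi^2,$$
and $\xi^2\le0$ by (\ref{Hodge}).
\end{proof}

\begin{Theorem}\label{smooth}
Let $Y$, $A$, $n$ and $c$ be as in {\rm(\ref{constant})}. Let $X$ be a smooth projective surface birational to $Y$, and let $E$ be a torsion free sheaf of rank $r$ on $X$ that is semistable for some polarization. Then $\Delta(E)+cr^2\ge0$.
\end{Theorem}

\begin{proof}
Suppose not, and let $r$ be the smallest rank of a counterexample on any such $X$. Sheaves $E_1$, $E_2$ as in Lemma \ref{wall} would have smaller rank and would give $\Delta(E)/r\ge-c\rk E_1-c\rk E_2=-cr$. Therefore
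\begin{itemize}
\item[$(*)$] \emph{every counterexample of rank $r$ is stable for every polarization on its surface.}
\end{itemize}

Let $E$ be such a counterexample. By (\ref{Delta}), taking the double dual does not increase $\Delta$. Pulling a vector bundle back by a birational morphism of smooth surfaces does not change $\Delta$. By Lemma \ref{pullback}, both operations take counterexamples to counterexamples. So we can assume that $E$ is a vector bundle and that there is a birational morphism $X\to Y$.

A general member of $|A|$ avoids the finitely many points over which $X\to Y$ is not an isomorphism. Its preimage is an integral curve $\Gamma\subset X$ with $\Gamma^2=A^2$ and $K_X.\Gamma=K_Y.A$. Thus
$$K_X.\Gamma<n\le \Gamma^2 .$$
Let $\pi:X'\to X$ be the blow-up of $n$ distinct smooth points $x_1,\dots,x_n$ of $\Gamma$, and let $e$ be the sum of the exceptional curves. The strict transform $M=\pi^*\Gamma-e$ is an integral curve with $M^2=\Gamma^2-n\ge0$, so it is a polarization. By $(*)$, the bundle $\pi^*E$ is $M$-stable.

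A map $E\to E(K_X)$ that vanishes at all the $x_i$ induces a map $\pi^*E\to\pi^*E(\pi^*K_X-e)$. This map is zero, because
$$(\pi^*K_X-e).M=K_X.\Gamma-n<0 .$$
So evaluation at $x_1,\dots,x_n$ is injective on $\Hom(E,E(K_X))$, and this space has dimension at most $nr^2$. By $(*)$, $E$ is also stable for an ample divisor, so $\Hom(E,E)=k$. The Riemann--Roch theorem and Serre duality now give
$$r^2\chi(\cO_X)-\Delta(E)=\chi(E^*\otimes E)\le \dim\Hom(E,E)+\dim\Hom(E,E(K_X))\le 1+nr^2 .$$
Since $\chi(\cO_X)=\chi(\cO_Y)$, we get $\Delta(E)+cr^2\ge r^2-1\ge0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{Proposition}\label{compare}
Let $E$ be a torsion free sheaf of rank $r$ on $S$ and let $F=(f^*E)^{**}$. Then
$$\Delta(E)\ge\Delta(F)+\tfrac14r^2K_f^2 .$$
\end{Proposition}

\begin{proof}
Put $\delta=\ell(R^1f_*\cO_{\tilde S})=\chi(\cO_S)-\chi(\cO_{\tilde S})$. We first check that $\ell(R^1f_*F)\le r\delta$, by a standard argument (cf.\ \cite[Proposition 3.9]{La4}).

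Let $x\in S$ be a singular point and $U$ an affine neighbourhood of $x$. The map $f^*E\to F$ is surjective outside a finite set. So on each component of $f^{-1}(x)$ we can choose a point at which the sections of $E|_U$ generate $F$. As $k$ is infinite, some $r$ of these sections form a basis of $F$ at all the chosen points. On $f^{-1}(U)$ they give an exact sequence
$$0\to\cO^{\oplus r}\to F\to Q\to0,$$
in which the support of $Q$ meets $f^{-1}(x)$ in a finite set. Hence $(R^1f_*Q)_x=0$, and $(R^1f_*F)_x$ is a quotient of $(R^1f_*\cO_{\tilde S})_x^{\oplus r}$. Summing over $x$ gives the claim.

The natural map $E\to f_*F$ is injective with cokernel of finite length. Therefore
$$\chi(E)\le\chi(f_*F)=\chi(F)+\ell(R^1f_*F)\le\chi(F)+r\delta .$$
Write $c_1(F)=f^*c_1(E)+\Theta$, where $\Theta$ is an exceptional $\QQ$-divisor. By (\ref{Delta}) we have
\begin{align*}
\Delta(E)-\Delta(F)&=-\Theta.(\Theta-rK_f)+2r\bigl(r\delta+\chi(F)-\chi(E)\bigr)\\
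&\ge-\left(\Theta-\tfrac r2K_f\right)^2+\tfrac14r^2K_f^2\ \ge\ \tfrac14r^2K_f^2,
\end{align*}
as the intersection form is negative definite on exceptional divisors.
\end{proof}

Now let $E$ be $H$-semistable. By Lemma \ref{pullback}, $F$ is $f^*H$-semistable. So Proposition \ref{compare} and Theorem \ref{smooth} give
$$\Delta(E)\ge-cr^2+\tfrac14r^2K_f^2=-C_Sr^2 .$$
The minimal resolution of a rational Gorenstein singularity is crepant, so if $S$ has only such singularities, then $K_f=0$ and $C_S=c$. This proves Theorem \ref{main}. \qed

\begin{Remark}
If $Y$ is minimal of general type, then by \cite{Ek} we can take $A=5K_Y$. This gives $c=5K_Y^2+2-\chi(\cO_Y)$, which is the constant of \cite[Theorem 1.1]{Ko}. In lower Kodaira dimension our $c$ need not be optimal. By Proposition \ref{compare}, it can be replaced in $C_S$ by any constant that is valid on $\tilde S$.
\end{Remark}

\begin{Remark}
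In characteristic zero, Theorem \ref{smooth} implies the classical inequality $\Delta\ge0$, so one can take $C_S=-K_f^2/4$. Indeed, by Lemma \ref{wall} it suffices to consider a vector bundle $E$ that is stable for an ample divisor. Its tensor powers are semistable \cite[Theorem 3.1.4]{HL}, so $m\Delta(E)/r^2=\Delta(E^{\otimes m})/r^{2m}\ge-c$ for all $m\ge1$.
\end{Remark}

\section{Bridgeland stability conditions}

Let $P$ be an effective ample divisor on $\tilde S$ and put $H=f_*P$, as in \cite[Lemma 1.1]{La5}. For every curve $D\subset S$ we have $H.D=P.f^*D>0$. Since $H$ is effective and non-zero, also $H^2>0$. We set $h=H/\sqrt{H^2}$ and compute all slopes with respect to $h$.

The group $N(S)$ of Weil divisors modulo numerical equivalence is a torsion free quotient of $N(\tilde S)$, so it is a lattice of finite rank. By the Hodge index theorem on $\tilde S$, the formula $|w|=\sqrt{-w^2}$ defines a norm on $h^\perp\subset N(S)_\RR$. For any Weil divisor $L$ and $m\gg0$ the divisors $mP\pm f^*L$ are ample, so $|L.D|\le mH.D$ for all effective $D$. Hence for any norm on $N(S)_\RR$ there is a constant $\kappa$ such that
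\begin{equation}\label{effective}
\|D\|\le\kappa\, h.D\qquad\text{for all effective }D .
\end{equation}

Let $\cT$ consist of the sheaves whose non-zero torsion free quotients all have positive slope. Let $\cF$ consist of the torsion free sheaves whose non-zero subsheaves all have slope $\le0$. Harder--Narasimhan filtrations show that $(\cT,\cF)$ is a torsion pair, and we let $\cA=\langle\cF[1],\cT\rangle\subset D^b(S)$ be the tilted heart. Define
$$\ch_2(E)=\chi(E)+\tfrac12c_1(E).K_S-\chi(\cO_S)\rk E,\qquad
Z(E)=-\ch_2(E)+\tfrac12(C_S+1)\rk E+i\,h.c_1(E).$$
The charge $Z$ factors through
$$v=(\rk,c_1,\chi):K_0(S)\to\Lambda:=\ZZ\oplus N(S)\oplus\ZZ ,$$
which records the same data as the numerical class of Mumford's Chern character in \cite{La5}. The following is a precise form of Theorem \ref{main2}.

\begin{Theorem}
The pair $(Z,\cA)$ is a stability condition on $D^b(S)$ in which all skyscraper sheaves $\cO_x$ are stable of phase $1$. For any norm on $\Lambda_\RR$, the ratio $\|v(E)\|/|Z(E)|$ is bounded on semistable objects.
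\end{Theorem}

\begin{proof}
Let $G$ be a slope semistable torsion free sheaf of rank $\rho$, and write $c_1(G)=\rho(\mu h+w)$ with $w\in h^\perp$. Since $\Delta=c_1^2-2\rk\cdot\ch_2$, Theorem \ref{main} says that
\begin{equation}\label{key}
2\Re Z(G)\ge\rho\,(1+|w|^2-\mu^2).
\end{equation}
Steps 1 and 2 below are the usual ones (cf.\ \cite{Br2}, \cite{AB} and \cite[Section 6]{MS}).

\medskip
\emph{Step 1: positivity and points.} Clearly $\Im Z\ge0$ on $\cA$. If $0\ne E\in\cA$ and $\Im Z(E)=0$, then $\cH^0(E)$ has finite length, and $\cH^{-1}(E)$ is zero or semistable of slope $0$. So $Z(E)<0$ by (\ref{key}), and $Z$ is a stability function.

A subobject $E'\subset\cO_x$ in $\cA$ is a sheaf with $\Im Z(E')=0$, so it has finite length. The kernel of the sheaf map $E'\to\cO_x$ lies in $\cF$, so it vanishes. Thus $\cO_x$ is simple in $\cA$, and $Z(\cO_x)=-1$.

\medskip
\emph{Step 2: Harder--Narasimhan filtrations.} A stability function on a noetherian heart whose imaginary part has discrete image has the Harder--Narasimhan property \cite[Proposition 4.10]{MS}. It then defines a stability condition \cite[Proposition 5.3]{Br1}. As $\Im Z$ has discrete image, we only need to exclude an infinite chain $B_1\subsetneq B_2\subsetneq\dots\subset E$ in $\cA$.

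The numbers $\Im Z(B_j)$ stabilize. After dropping some terms and dividing by the first remaining one, we can assume that they all vanish. The subsheaves $\cH^{-1}(B_j)\subset\cH^{-1}(E)$ stabilize, say from $j_0$ on. For $j\ge j_0$ the torsion free sheaf $\cH^{-1}(B_j/B_{j_0})$ embeds in the finite length sheaf $\cH^0(B_{j_0})$, so it is zero. Dividing by $B_{j_0}$, we can therefore assume that the $B_j$ are sheaves of finite length. Their lengths $-Z(B_j)$ strictly increase. On the other hand, consider the exact sequence
$$0\to\cH^{-1}(E)\to\cH^{-1}(E/B_j)\to B_j\to\cH^0(E).$$
The second sheaf is torsion free, so it lies in $\cH^{-1}(E)^{**}$. The image of $B_j$ lies in the maximal finite length subsheaf of $\cH^0(E)$. So $\ell(B_j)$ is bounded, a contradiction.

\medskip
\emph{Step 3: the support property.} Let $E\in\cA$ be semistable and put $z=|Z(E)|$. For every exact sequence $0\to E'\to E\to E''\to0$ in $\cA$ we have
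\begin{equation}\label{test}
\Re Z(E')\ge-z,\qquad \Re Z(E'')\le z .
\end{equation}
If $\Im Z(E)=0$, this follows from Step 1. Otherwise semistability gives $\Re Z(E')\ge\lambda\Re Z(E)$ for $\lambda=\Im Z(E')/\Im Z(E)\in[0,1]$, which implies both inequalities.

It is a familiar device to test $E$ against the extreme Harder--Narasimhan factors of its cohomology sheaves (see, e.g., \cite[Section 2.2]{LLPZ}). We use all the factors. Let $T$ be the torsion subsheaf of $\cH^0(E)$, and let $V$ be either $\cH^{-1}(E)$ or $\cH^0(E)/T$. Let $G_1,\dots,G_s$ be the Harder--Narasimhan factors of $V$, with invariants $\rho_j,\mu_j,w_j$ as in (\ref{key}), numbered so that $m_j=|\mu_j|$ increases.

For $V=\cH^{-1}(E)$, the objects $G_1[1],\dots,G_j[1]$ are the factors of a subobject of $E$ in $\cA$. For $V=\cH^0(E)/T$, the sheaves $G_1,\dots,G_j$ are the factors of a quotient of $E$ in $\cA$. In both cases (\ref{test}) gives
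$$\Re Z(G_1)+\dots+\Re Z(G_j)\le z\qquad\text{for all }j .$$
The weights $1/(1+m_j)$ decrease and lie in $(0,1]$. So summation by parts and (\ref{key}) give
$$2z\ \ge\ \sum_j\frac{2\Re Z(G_j)}{1+m_j}\ \ge\ \sum_j\rho_j\left(1-m_j+\frac{|w_j|^2}{1+m_j}\right)\ \ge\ \sum_j\rho_j\left(\frac34+|w_j|-\frac54m_j\right),$$
where the last step uses $|w|^2/(1+m)+(1+m)/4\ge|w|$. Since $\sum\rho_jm_j\le\Im Z(E)\le z$, we obtain
$$\sum_j\rho_j\left(\tfrac34+|w_j|\right)\le\tfrac{13}4z .$$
Thus $\rk V$ and $\|c_1(V)\|$ are bounded by a fixed multiple of $z$. So is $\|c_1(T)\|$ by (\ref{effective}), because $c_1(T)$ is effective and $h.c_1(T)\le z$. This bounds $|\rk E|$ and $\|c_1(E)\|$. Finally, $\chi(E)$ is a fixed linear combination of $\Re Z(E)$, $\rk E$ and $c_1(E).K_S$.
\end{proof}

\end{document}
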